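\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\re}{\operatorname{Re}}

\title{Multiple recurrence without the van der Corput property}
\author{Claude}
\date{Autonomous unpublished manuscript}

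\begin{document}

\maketitle
\begin{abstract}
We show that multiple recurrence, even of all orders at once, does not imply the van der Corput (vdC) property.
We construct a set of positive integers that is not a vdC set, although the multidimensional polynomial Szemer\'edi theorem holds, with positive lower Ces\`aro averages, along every one of its translates.
The separations of Bourgain, Mountakis and Farhangi concern single recurrence only.
We prove a corresponding result for commuting actions of every countably infinite abelian group.
This extends Bourgain's theorem to all countable groups with an infinite abelian subgroup, and answers a question of L\^e about $\F_q[t]$ in every characteristic.
We also give a criterion under which such examples can be found inside a given set, for instance inside the squares.
Lastly, we prove a multiple recurrence version of the density Frankl--R\"odl theorem.
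\end{abstract}

\section{Introduction}
Recurrence theorems are usually proved in one of two ways: by harmonic analysis, or by arguments of Ramsey type.
We are concerned with how far apart the two can be.
A set $R\subseteq\Z$ is a \textbf{set of recurrence} if, for every measure-preserving system\footnote{All measure spaces in this paper are probability spaces, and all transformations are invertible and measure preserving.} $(X,\mathscr B,\mu,T)$ and every $A\in\mathscr B$ of positive measure, some $r\in R\cap\N$ satisfies $\mu(A\cap T^{-r}A)>0$.
Its harmonic-analytic counterpart goes back to Kamae and Mend\`es France \cite{KMF}.
In the spectral form established by them and by Ruzsa \cite{Ruz84}, a set $R\subseteq\N$ is a \textbf{van der Corput set (vdC set)} if, for every probability measure $\sigma$ on $\T=\mathbb R/\Z$,
\begin{equation*}
\widehat\sigma(r)=0\quad\text{for every }r\in R
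\qquad\Longrightarrow\qquad
\sigma(\{0\})=0.
\end{equation*}

Every vdC set is a set of recurrence.
Ruzsa asked about the converse, and Bourgain \cite{Bou} disproved it.
It is then natural to ask which stronger forms of recurrence do force the vdC property.
One way to strengthen recurrence is to demand large intersections, and here the picture is complete.
Answering a question of Bergelson and Lesigne \cite{BL08}, Mountakis \cite{Mou} showed that it is not enough to have $\limsup_{r\in R}\mu(A\cap T^{-r}A)>0$.
Farhangi and Rodr\'iguez Mart\'in \cite[Theorem~2.2]{FRM} showed that it is enough for this limit superior always to be at least $\mu(A)^2$, and Farhangi \cite{Far} showed that no exponent larger than $2$ will do.

The other way to strengthen recurrence is to demand longer configurations.
We call $R\subseteq\Z$ a \textbf{set of $k$-recurrence} if, for all commuting transformations $T_1,\dots,T_k$ and every $A$ of positive measure, some $r\in R\cap\N$ satisfies
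\begin{equation*}
\mu\bigl(A\cap T_1^{-r}A\cap\dots\cap T_k^{-r}A\bigr)>0.
\end{equation*}
Furstenberg's example $\{n:\|n^2\sqrt2\|>1/4\}$ is a vdC set that is not a set of $2$-recurrence (see \cite{Fur,FLW}).
In the opposite direction, the standard sets of multiple recurrence, such as IP-sets, the squares and the shifted primes, are all vdC sets, and the results of \cite{Bou,Mou,Far} treat only $k=1$.

Our main result, Theorem~\ref{thm:main}, shows that even the multidimensional polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL96} does not force the vdC property.
We construct a set $R=\{r_1<r_2<\cdots\}$ that is not a vdC set and satisfies
\begin{equation*}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N
\mu\Bigl(A\cap T_1^{-p_1(r_n-m)}A\cap\dots\cap T_k^{-p_k(r_n-m)}A\Bigr)>0
\end{equation*}
for every $m\in\Z$, every $k$, all commuting $T_1,\dots,T_k$, all $p_1,\dots,p_k\in x\Z[x]$ and every $A$ of positive measure.
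The measure witnessing the failure of the vdC property can be given an atom at $0$ of mass as close to $1/2$ as we wish, which is best possible.

The construction is short, and its simplest case is an elementary proof of Bourgain's theorem.
Consider a set of the form
\begin{equation*}
R=\bigcup_{n\in M}\bigl(n+\{u_n,2u_n,\dots,nu_n\}\bigr),
\end{equation*}
where $M$ is a suitable sparse set of recurrence and the $u_n$ grow very quickly.
It is a set of recurrence: first return at a time $n\in M$, and then apply the pigeonhole principle to $A\cap T^{-n}A$ and $T^{u_n}$.
Now choose a random $\theta\in\T$, one block of digits at a time, so that $n\theta$ is nearly uniform.
If $\cos 2\pi n\theta<0$, use the next block of digits to make $u_n\theta$ nearly $0$.
Otherwise use it to make $u_n\theta$ nearly uniform.
Then $\E\cos2\pi r\theta$ is extremely close to $-1/\pi$ for all $r\in R$, and adding an atom at $0$ cancels this value.
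The recurrence half of this argument uses no spectral theory, which is why it extends to multiple recurrence.

Farhangi and Tucker-Drob \cite[Section~4]{FTD} raised the problem of extending Bourgain's construction to other groups, and L\^e \cite[Problem~9]{Le} asked for an example in $\F_q[t]$ (see also \cite{AB}).
Farhangi \cite[Appendix~B]{Far} recently gave one in $\F_2^\omega$, which settles characteristic $2$.
In Theorem~\ref{thm:groups} we show that every countably infinite abelian group contains a set that is not a vdC set and all of whose translates are sets of multiple recurrence for commuting actions.
For $\F_q[t]$ we also give an explicit example.
It rests on Theorem~\ref{thm:FR}, which extends the density form \cite[Theorem~5.2]{KOTZ} of the Frankl--R\"odl theorem \cite{FR}, without its quantitative bounds, to multiple recurrence.

Farhangi \cite[Section~5]{Far} conjectured that every set of nice recurrence contains sets of recurrence that are not vdC sets, with prescribed sharp exponents.
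He reports claimed but unverified proofs for Hartman sequences, difference sets and suitable polynomial images of IP-sets.
We do not settle this conjecture.
In Theorem~\ref{thm:hereditary} we prove a qualitative statement of the same kind for multiple recurrence, for every set with sufficiently many recurrent translates.\\

\noindent\textbf{Organization:}
In Section~\ref{sec:trees} we introduce trees and prove that their leaves are good for multiple recurrence.
In Section~\ref{sec:integers} we construct measures whose Fourier coefficients vanish on the leaves, and we deduce the main result.
In Section~\ref{sec:hereditary} we grow the trees inside a prescribed set.
Finally, in Section~\ref{sec:groups} we treat countable abelian groups and the Frankl--R\"odl theorem.

\section{Multiple recurrence along trees}\label{sec:trees}

Throughout, $G$ is a countable abelian group unless stated otherwise.
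For $x_1,\dots,x_W\in G$ we write $\FS(x_1,\dots,x_W)$ for the set of sums $\sum_{j\in J}x_j$ with $\emptyset\ne J\subseteq\{1,\dots,W\}$.

\begin{definition}
A \textbf{tree of depth $0$ rooted at $m\in G$} is the single vertex $m$.
For $L\ge1$, a \textbf{tree of depth $L$ rooted at $m$} consists of the vertex $m$, a nonempty finite set $D\subseteq G$ called the \textbf{branching set} at $m$, and, for each $d\in D$, a tree of depth $L-1$ rooted at the \textbf{child} $m+d$.
The vertices at depth $L$ are the \textbf{leaves}, and the others are \textbf{internal}.
\end{definition}

We use two classical theorems.
The Bergelson--Leibman theorem \cite{BL96} states that if $T_1,\dots,T_\ell$ commute, $p_{i,l}\in x\Z[x]$,
\begin{equation}\label{eq:P}
P_i(n)=T_1^{p_{i,1}(n)}\cdots T_\ell^{p_{i,\ell}(n)}\qquad(1\le i\le k),
\end{equation}
and $\mu(A)>0$, then $\mu\bigl(A\cap\bigcap_iP_i(n)^{-1}A\bigr)>0$ for some $n\in\N$.
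The IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK} states that if the transformations $S_{i,j}$ ($1\le i\le k$, $j\in\N$) commute and $\mu(A)>0$, then $\mu\bigl(A\cap\bigcap_i(\prod_{j\in J}S_{i,j})^{-1}A\bigr)>0$ for some nonempty finite $J\subseteq\N$.
We need their well-known uniform versions.

\begin{lemma}[Uniform multiple recurrence]\label{lem:uniform}
For all $k,s\in\N$ and $\delta>0$ there exist $W\in\N$ and $c>0$ such that the following hold whenever $\mu(B)\ge\delta$.
\begin{enumerate}[label=\alph*)]
\item If $S_{i,j}$ ($i\le k$, $j\le s$) commute, then for some $1\le t\le W$,
\begin{equation*}
\mu\Bigl(B\cap\bigcap_{i=1}^k\Bigl(\prod_{j=1}^sS_{i,j}^{t^j}\Bigr)^{-1}B\Bigr)\ge c.
\end{equation*}
\item If $S_{i,j}$ ($i\le k$, $j\le W$) commute, then for some nonempty $J\subseteq\{1,\dots,W\}$,
\begin{equation*}
\mu\Bigl(B\cap\bigcap_{i=1}^k\Bigl(\prod_{j\in J}S_{i,j}\Bigr)^{-1}B\Bigr)\ge c.
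\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion persists when $W$ is increased and $c$ is decreased, so we may treat them separately.
Suppose that one of them has, for every $W$, a counterexample with $c=1/W$.
Regard the $S_{i,j}$ as generating an action $(S^v)_{v\in\Gamma}$, where $\Gamma=\Z^{ks}$ in a).
In b), put $S_{i,j}=\mathrm{Id}$ for $j>W$ and take $\Gamma=\bigoplus_\N\Z^k$.
The law of $(\one_B(S^vx))_{v\in\Gamma}$ is a shift-invariant probability measure on $\{0,1\}^\Gamma$.
Take a weak limit point of these measures as $W\to\infty$.
It gives the cylinder $\{\omega:\omega_0=1\}$ measure at least $\delta$, and it gives measure zero to each of the corresponding intersections, since these are clopen.
This contradicts \cite{BL96} in a) and \cite{FK} in b).
\end{proof}

The next proposition applies Lemma~\ref{lem:uniform} once at each level of a tree, to the intersection produced at the previous level.
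For single recurrence this is a standard device; it is the reason that sets of return times are open in a topology, as in Ruzsa's work on difference sets \cite{Ruz85}.

\begin{proposition}\label{prop:recurrence}
For all $k,s,L\in\N$ and $\delta>0$ there exist $W\in\N$ and $c>0$ such that the following hold whenever $\mu(A)\ge\delta$.
\begin{enumerate}[label=\alph*)]
\item Let $P_1,\dots,P_k$ be as in \eqref{eq:P}, with all degrees at most $s$.
Consider a tree in $\Z$ of depth $L$ rooted at $m$, each of whose branching sets has the form $\{u,2u,\dots,Wu\}$.
Then some leaf $r$ satisfies
\begin{equation*}
\mu\Bigl(A\cap\bigcap_{i=1}^kP_i(r-m)^{-1}A\Bigr)\ge c.
\end{equation*}
\item Let $T^{(1)},\dots,T^{(k)}$ be commuting measure-preserving actions of $G$.
Consider a tree in $G$ of depth $L$ rooted at $m$, each of whose branching sets has the form $\FS(x_1,\dots,x_W)$.
Then some leaf $r$ satisfies
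\begin{equation*}
\mu\Bigl(A\cap\bigcap_{i=1}^k\bigl(T^{(i)}_{r-m}\bigr)^{-1}A\Bigr)\ge c.
\end{equation*}
\end{enumerate}
Here $u$ and $x_1,\dots,x_W$ may vary from vertex to vertex, and $W,c$ do not depend on $G$.
\end{proposition}

\begin{proof}
Put $c_0=\delta$, and let $W_h,c_h$ be given by Lemma~\ref{lem:uniform} for $k,s,c_{h-1}$.
We take $W=\max_{h\le L}W_h$ and $c=c_L$.

For a), put $B_n=A\cap\bigcap_iP_i(n-m)^{-1}A$, so that $B_m=A$.
Suppose that a vertex $n$ at depth $h-1<L$ has $\mu(B_n)\ge c_{h-1}$, and let $\{u,\dots,Wu\}$ be its branching set.
As a polynomial in $t$, the difference $p_{i,l}(n-m+tu)-p_{i,l}(n-m)$ lies in $t\Z[t]$ and has degree at most $s$.
Hence there are $S_{i,j}$ in the group generated by $T_1,\dots,T_\ell$ such that
\begin{equation*}
P_i(n+tu-m)=P_i(n-m)S_i(t),\qquad\text{where }S_i(t)=\prod_{j=1}^sS_{i,j}^{t^j}.
\end{equation*}
Consequently,
\begin{equation*}
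B_{n+tu}\supseteq B_n\cap\bigcap_{i=1}^kS_i(t)^{-1}B_n.
\end{equation*}
By Lemma~\ref{lem:uniform}, some child $n'$ of $n$ has $\mu(B_{n'})\ge c_h$.
After $L$ steps we reach the required leaf.
The proof of b) is identical, with $T^{(i)}_n$ in place of $P_i(n)$ and with $S_{i,j}=T^{(i)}_{x_j}$.
\end{proof}

\section{A set of multiple recurrence that is not a vdC set}\label{sec:integers}

\subsection{From approximate to exact witnesses}

For a measure $\sigma$ on the dual group $\widehat G$, write $\widehat\sigma(g)=\int\chi(g)\,d\sigma(\chi)$.
A \textbf{$\beta$-witness} for $R\subseteq G$ is a probability measure $\sigma$ on $\widehat G$ such that $\widehat\sigma$ vanishes on $R$ and the trivial character has mass at least $\beta$.
We identify $\widehat\Z$ with $\T$, write $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\Z$.

\begin{lemma}\label{lem:correction}
Let $R\subseteq G$ and $\alpha,\varepsilon\in(0,1)$.
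Suppose that a random character $\chi$ of $G$ satisfies
\begin{equation*}
\sum_{r\in R}\bigl|\E\re\chi(r)+\alpha\bigr|\le\varepsilon.
\end{equation*}
Then $R$ has an $\alpha/(1+\alpha+2\varepsilon)$-witness.
\end{lemma}

\begin{proof}
The hypothesis forces $0\notin R$.
Let $\tau$ be the average of the laws of $\chi$ and $\overline\chi$, so that $\widehat\tau(g)=\E\re\chi(g)$ is real and even.
The function
\begin{equation*}
f(\psi)=\sum_{r\in R\cup(-R)}\bigl(\widehat\tau(r)+\alpha\bigr)\overline{\psi(r)}\qquad(\psi\in\widehat G)
\end{equation*}
is real-valued, satisfies $|f|\le2\varepsilon$, and has integral zero with respect to Haar measure $m_{\widehat G}$.
Therefore
\begin{equation*}
\sigma=\frac{\tau+\alpha\delta_1+(2\varepsilon-f)\,m_{\widehat G}}{1+\alpha+2\varepsilon}
\end{equation*}
is a probability measure, where $\delta_1$ is the point mass at the trivial character.
By orthogonality of characters, $\widehat\sigma$ vanishes on $R$.
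\end{proof}

\subsection{A witness for the leaves}

We grow a sequence of trees $\mathcal T_1,\mathcal T_2,\dots$ in $\Z$, of a common depth $L$ and with arbitrary roots, one branching set at a time.
Each tree is finished before the next root is introduced.
Thus the internal vertices are listed as $n_1,n_2,\dots$, each after its parent.
At step $i$ we name a \textbf{modulus} $Q_i\in\N$, depending on the earlier steps, and the branching set at $n_i$ is then allowed to be \emph{any} nonempty finite set $D_i\subseteq Q_i\N$.

\begin{proposition}\label{prop:witness}
For every $\beta<1/2$ there exist $L\in\N$ and a way of naming the moduli such that, whatever roots and branching sets are chosen, the following hold.
\begin{enumerate}[label=\alph*)]
\item The leaves are distinct positive integers, and every leaf of $\mathcal T_{j+1}$ exceeds every leaf of $\mathcal T_j$.
\item The set $R$ of all leaves has a $\beta$-witness.
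\end{enumerate}
For $\beta=1/30$ one may take $L=2$.
\end{proposition}

\begin{proof}
Choose $\alpha\in(0,1)$, $a\in(0,1/8)$ and $L\ge2$ such that
\begin{equation}\label{eq:parameters}
\frac{\alpha}{1+\alpha}>\beta
\qquad\text{and}\qquad
\bigl(1-(1-a)^{L-1}\bigr)\cos(4\pi a)\ge\alpha.
\end{equation}
For $\beta=1/30$, the values $\alpha=1/25$, $a=1/16$ and $L=2$ will do.
Choose $0<\varepsilon<a/L$ with $\alpha/(1+\alpha+2\varepsilon)\ge\beta$.

\emph{The moduli.}
Let $N_i$ be the least positive integer that bounds the absolute values of all vertices present when step $i$ begins, including $n_i$.
Put $Q_0=q_0=1$.
At step $i$, name a multiple $Q_i$ of $q_{i-1}Q_{i-1}$ with
\begin{equation*}
Q_i\ge2^{i+10}N_i^2/\varepsilon.
\end{equation*}
After $D_i$ has been chosen, let $q_i$ be a prime larger than both $\max D_i$ and $1/a$.
Since $Q_i>2N_i$, every child of $n_i$ exceeds $N_i$.
This proves a).

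\emph{The random point.}
Let $\xi_1,\xi_2,\dots$ be independent, where $\xi_i$ is the sum of two independent variables that are uniform on $\{b/(q_iQ_i):b=0,\dots,q_i-1\}$.
Then $0\le\xi_i<2/Q_i$.
Let $d\in D_i$.
Since $d/Q_i$ is a nonzero residue modulo $q_i$, the variable $d\xi_i$ is uniform on $q_i^{-1}\Z/\Z$.
Moreover $d/2\le n_i+d\le q_iQ_i/2$, so summing a geometric series gives
\begin{equation}\label{eq:tail}
\bigl|\E e\bigl((n_i+d)\xi_i\bigr)\bigr|
=\left(\frac{\sin(\pi n_i/Q_i)}{q_i\sin\bigl(\pi(n_i+d)/(q_iQ_i)\bigr)}\right)^2
\le\Bigl(\frac{\pi N_i}{d}\Bigr)^2.
\end{equation}
We define real random variables by
\begin{equation*}
\theta_0=0,\qquad \theta_i=\theta_{i-1}+\one_{K_i^c}\,\xi_i,\qquad\theta_\infty=\lim_{i\to\infty}\theta_i.
\end{equation*}
The events $K_i$, on which the current point is kept, are specified below.
Each $K_i$ depends only on $\xi_1,\dots,\xi_{i-1}$ and on auxiliary independent randomness, so $\xi_i$ is independent of $(\theta_{i-1},K_i)$.
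Whatever these events are, $Q_i\theta_{i-1}$ is an integer, and hence
\begin{equation}\label{eq:step}
(n_i+d)\theta_i\equiv n_i\theta_{i-1}+\one_{K_i^c}\,(n_i+d)\xi_i\pmod 1\qquad(d\in D_i).
\end{equation}
Since $Q_{i+1}\ge2Q_i$ for $i\ge1$, we also have
\begin{equation}\label{eq:drift}
N_i\,|\theta_j-\theta_{i-1}|\le\frac{4N_i}{Q_i}\le\frac{2^{-i-8}\varepsilon}{N_i}\qquad(i-1\le j\le\infty).
\end{equation}

\emph{The events $K_i$.}
If $n_i$ is a root, put $K_i^*=\emptyset$.
If $n_i=n_h+d$ is a child of $n_h$, put
\begin{equation*}
K_i^*=K_h\cup\bigl\{\|n_h\theta_{h-1}+d\xi_h-\tfrac12\|\le a\bigr\}.
\end{equation*}
If $n_i$ has depth less than $L-1$, put $K_i=K_i^*$.
We claim that if $n_i$ has depth $\ell$, then
\begin{equation}\label{eq:claim}
\PP(K_i^*)\ge1-(1-a)^\ell
\qquad\text{and}\qquad
\|n_i\theta_{i-1}-\tfrac12\|\le a+\ell\varepsilon\quad\text{on }K_i^*.
\end{equation}
This is trivial for $\ell=0$.
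Let $n_i=n_h+d$ have depth $\ell\ge1$, and assume the claim for $n_h$; note that $K_h=K_h^*$.
An arc of length $2a$ contains at least $2aq_h-1\ge aq_h$ points of every coset of $q_h^{-1}\Z/\Z$.
So $\PP(K_i^*\mid K_h^c)\ge a$ whenever $\PP(K_h^c)>0$, which gives the first inequality.
For the second, \eqref{eq:drift} gives $|n_i(\theta_{i-1}-\theta_h)|\le\varepsilon/2$.
By \eqref{eq:step}, on $K_h$ we have $n_i\theta_h\equiv n_h\theta_{h-1}$, while on $K_i^*\setminus K_h$ we have
\begin{equation*}
\|n_i\theta_h-\tfrac12\|\le a+|n_h\xi_h|\le a+\varepsilon/2.
\end{equation*}
This proves the claim.

Now let $n_i$ have depth $L-1$.
By \eqref{eq:claim} and \eqref{eq:parameters}, $\E[\one_{K_i^*}\cos2\pi n_i\theta_{i-1}]\le-\alpha$.
Intersecting $K_i^*$ with an independent event of suitable probability, we obtain an event $K_i$ with
\begin{equation}\label{eq:exact}
\E\bigl[\one_{K_i}\cos2\pi n_i\theta_{i-1}\bigr]=-\alpha.
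\end{equation}

\emph{The Fourier coefficients.}
Let $n_i$ have depth $L-1$.
For a leaf $r=n_i+d$, \eqref{eq:step} and independence give
\begin{equation*}
\E e(r\theta_i)=\E\bigl[\one_{K_i}e(n_i\theta_{i-1})\bigr]+\E\bigl[\one_{K_i^c}e(n_i\theta_{i-1})\bigr]\,\E e(r\xi_i).
\end{equation*}
By \eqref{eq:exact} and \eqref{eq:tail},
\begin{equation*}
\sum_{r\in n_i+D_i}\bigl|\E\cos2\pi r\theta_i+\alpha\bigr|
\le\sum_{t=1}^\infty\Bigl(\frac{\pi N_i}{tQ_i}\Bigr)^2\le2^{-i-1}\varepsilon.
\end{equation*}
These leaves lie in $[1,N_{i+1}]$, so there are at most $N_{i+1}$ of them.
By \eqref{eq:drift}, replacing $\theta_i$ with $\theta_\infty$ therefore changes the left-hand side by at most $2\pi\cdot2^{-i-9}\varepsilon\le2^{-i-1}\varepsilon$.
Summing over $i$, we obtain
\begin{equation*}
\sum_{r\in R}\bigl|\E\cos2\pi r\theta_\infty+\alpha\bigr|\le\varepsilon,
\end{equation*}
and Lemma~\ref{lem:correction} gives b).
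\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every $\beta\in(0,1/2)$ there is a set $R=\{r_1<r_2<\cdots\}\subseteq\N$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item (Failure of the vdC property) There is a probability measure $\sigma$ on $\T$ with $\sigma(\{0\})\ge\beta$ and $\widehat\sigma(r)=0$ for every $r\in R$.
\item (Polynomial Szemer\'edi theorem along every translate) For every $m\in\Z$, all $P_1,\dots,P_k$ as in \eqref{eq:P} and every $A$ with $\mu(A)>0$,
\begin{equation*}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Bigl(A\cap\bigcap_{i=1}^kP_i(r_n-m)^{-1}A\Bigr)>0.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Take $L$ from Proposition~\ref{prop:witness}.
Enumerate $\Z\times\N$ as $(m_j,W_j)_{j\ge1}$, and put $w_j=W_j^L$.
A tree of \emph{type $j$} is rooted at $m_j$ and has the branching set $\{Q_i,2Q_i,\dots,W_jQ_i\}$ at each of its internal vertices $n_i$, so it has $w_j$ leaves.
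We grow trees in rounds $1,2,3,\dots$, with the moduli of Proposition~\ref{prop:witness}.
In round $t$ we grow one tree of type $j$ for each $j$ such that $2^jw_j$ divides $t$.
Let $R$ be the set of all leaves.
Then a) holds.

The number of leaves produced in the first $N$ rounds is
\begin{equation*}
\sum_{j\ge1}w_j\Bigl\lfloor\frac{N}{2^jw_j}\Bigr\rfloor\le N,
\end{equation*}
so all of them are among $r_1,\dots,r_N$.
Given the data in b), take $W$ and $c$ from Proposition~\ref{prop:recurrence} with $\delta=\mu(A)$, and let $j$ satisfy $(m_j,W_j)=(m,W)$.
Each tree of type $j$ has a leaf at which the intersection in b) has measure at least $c$.
Hence the limit inferior is at least $c/(2^jw_j)$.
\end{proof}

\begin{remark}
As noted in \cite{Far}, no set of recurrence has a $\frac12$-witness.
Indeed, such a witness would be supported on $\{0\}\cup\{x:e(rx)=-1\}$ for any given $r\in R$.
Its Fourier coefficient at each multiple of $2r$ would then be $1$, and a set of recurrence contains such a multiple.
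\end{remark}

\section{Subsets of a given set of recurrence}\label{sec:hereditary}

The branching sets in Proposition~\ref{prop:witness} are arbitrary, and we can use this freedom to place the leaves inside a prescribed set.
For $E\subseteq\N$ and $k\in\N$, let
\begin{equation*}
E^{(k)}=\{n\in\N:E-n\text{ is a set of $k$-recurrence}\}.
\end{equation*}

\begin{lemma}\label{lem:finite}
Let $E\subseteq\Z$ be a set of $k$-recurrence, let $Q\in\N$ and let $\delta>0$.
There exist a nonempty finite set $D\subseteq E\cap Q\N$ and $c>0$ such that, whenever $T_1,\dots,T_k$ commute and $\mu(A)\ge\delta$, some $d\in D$ satisfies $\mu\bigl(A\cap\bigcap_iT_i^{-d}A\bigr)\ge c$.
\end{lemma}

\begin{proof}
Take the product of each $T_i$ with the rotation $x\mapsto x+1$ of $\Z/Q\Z$, and consider the set $A\times\{0\}$.
This shows that $E\cap Q\N$ is a set of $k$-recurrence.
The compactness argument of Lemma~\ref{lem:uniform}, with $\Gamma=\Z^k$, then shows that $D=E\cap Q\N\cap[1,W]$ and $c=1/W$ work for large $W$.
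\end{proof}

\begin{theorem}\label{thm:hereditary}
Let $E\subseteq\N$, and let $\mathcal K\subseteq\N$ be nonempty.
Suppose that $E^{(k)}$ is a set of $k$-recurrence for every $k\in\mathcal K$.
Then $E$ contains a set that is a set of $k$-recurrence for every $k\in\mathcal K$ and is not a vdC set.
\end{theorem}

\begin{proof}
Let $(k_j)_{j\ge1}$ be a sequence in $\mathcal K$ that takes each value infinitely often.
We apply Proposition~\ref{prop:witness} with $\beta=1/30$ and $L=2$, rooting every tree at $0$.
At the root of $\mathcal T_j$, use the branching set given by Lemma~\ref{lem:finite} for $E^{(k_j)}$, the current modulus and $\delta=1/j$.
Let $c_j$ be the accompanying constant.
Each child $n$ of the root lies in $E^{(k_j)}$.
At $n$, use the branching set given by Lemma~\ref{lem:finite} for $E-n$, the current modulus and $\delta=c_j$.
The set $R$ of all leaves is then contained in $E$ and is not a vdC set.

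Let $k\in\mathcal K$, let $T_1,\dots,T_k$ commute, and let $\mu(A)>0$.
Choose $j\ge1/\mu(A)$ with $k_j=k$.
For some child $n$ of the root of $\mathcal T_j$, the set $B=A\cap\bigcap_iT_i^{-n}A$ has measure at least $c_j$.
Hence, for some child $n+d$ of $n$,
\begin{equation*}
\mu\Bigl(A\cap\bigcap_{i=1}^kT_i^{-(n+d)}A\Bigr)\ge\mu\Bigl(B\cap\bigcap_{i=1}^kT_i^{-d}B\Bigr)>0.\qedhere
\end{equation*}
\end{proof}

The hypothesis holds, in particular, when every translate of $E$ is a set of $k$-recurrence for each $k\in\mathcal K$.
It also holds for polynomial images of \textbf{IP-sets}, that is, of sets containing all nonempty finite sums of some sequence in $\N$.

\begin{corollary}
Let $B\subseteq\N$ be an IP-set, and let $p\in x\Z[x]$ satisfy $p(\N)\subseteq\N$.
Then $p(B)$ contains a set that is a set of $k$-recurrence for every $k$ and is not a vdC set.
In particular, the squares contain such a set.
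\end{corollary}

\begin{proof}
The IP polynomial Szemer\'edi theorem of Bergelson and McCutcheon \cite{BM} implies the following: if $q\in x\Z[x]$ is positive on an IP-set $B'$, then $q(B')$ is a set of $k$-recurrence for every $k$.
We may assume that $B$ is exactly the set of finite sums of a sequence.
Given $b\in B$, put $q(x)=p(b+x)-p(b)$, which is positive for large $x$.
Grouping the terms of a tail of the sequence, we obtain an IP-set $B'$ on which $q$ is positive and for which $b+B'\subseteq B$.
Then $q(B')\subseteq p(B)-p(b)$.
So $p(B)^{(k)}$ contains $p(B)$, which is itself a set of $k$-recurrence, and Theorem~\ref{thm:hereditary} applies with $\mathcal K=\N$.
\end{proof}

\section{Countable abelian groups}\label{sec:groups}

By \cite[Theorem~5.3]{FRM}, a nonempty subset $R$ of a countably infinite group fails to be a vdC set exactly when some positive-definite function is equal to a negative constant on $R$.
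In the abelian case a $\beta$-witness $\sigma$ with $\beta>0$ provides such a function, namely $\widehat\sigma-\beta$.

\subsection{The general case}

Let $G$ be countably infinite and abelian.
If $2G$ is infinite, put $\Lambda=\widehat G$.
If $2G$ is finite, let $\Lambda$ be the group of $\{-1,1\}$-valued characters of $G$.
In both cases $\Lambda$ is the dual of a quotient of $G$ by a finite subgroup.
The next lemma replaces the divisibility used in Section~\ref{sec:integers}.

\begin{lemma}\label{lem:onestep}
Let $Y\subseteq\Lambda$ and $F\subseteq G$ be finite, let $W\in\N$, and let $\eta>0$.
There exist a set $D=\FS(x_1,\dots,x_W)$ disjoint from $F$ and a random character $\xi\in\Lambda$, taking finitely many values, such that
\begin{enumerate}[label=\alph*)]
\item $|\chi(d)-1|<\eta$ for all $\chi\in Y$ and $d\in D$;
\item $|\xi(g)-1|<\eta$ for all $g\in F$;
\item for all $d\in D$ we have $|\E\xi(d)|<\eta$, and also $|\E\xi(2d)|<\eta$ if $2G$ is infinite.
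\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the normalized restriction of the Haar measure of $\Lambda$ to the nonempty open set defined by b).
By the Riemann--Lebesgue lemma, there is a finite set $F'\supseteq F$ outside which $|\widehat\nu|<\eta$.
Choose distinct $y_1,y_2,\dots\in G$, with distinct doubles if $2G$ is infinite, such that $\chi(y_n)$ converges for each $\chi\in Y$.
Choose $n_0$ so that $|\chi(y_n-y_{n_0})-1|<\eta/W$ for all $n\ge n_0$ and $\chi\in Y$.
Now choose $x_1,\dots,x_W$ successively, each of the form $y_n-y_{n_0}$ with $n$ so large that all the new finite sums lie outside $F'$, as do their doubles if $2G$ is infinite.
Then a) holds, and b) and c) hold for a character with law $\nu$.
Since c) consists of finitely many strict inequalities, we may replace $\nu$ with a finitely supported measure on the same open set.
\end{proof}

\begin{theorem}\label{thm:groups}
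Every countably infinite abelian group $G$ contains a set $R$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item $R$ has a $\frac17$-witness, so it is not a vdC set.
\item For all $k\in\N$ and $\delta>0$ there is $c>0$ such that, for every $m\in G$, all commuting measure-preserving actions $T^{(1)},\dots,T^{(k)}$ of $G$ and every $A$ with $\mu(A)\ge\delta$, infinitely many $r\in R$ satisfy
\begin{equation*}
\mu\Bigl(A\cap\bigcap_{i=1}^k\bigl(T^{(i)}_{r-m}\bigr)^{-1}A\Bigr)\ge c.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $G=\{g_1,g_2,\dots\}$, and list the pairs $(m,W)\in G\times\N$ so that each appears infinitely often.
For each pair in turn we grow a tree of depth $2$ rooted at $m$, whose branching sets have the form $\FS(x_1,\dots,x_W)$.
As before, the internal vertices are listed as $n_1,n_2,\dots$.
Let $W_i$ be the value of $W$ for the tree containing $n_i$, and put
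\begin{equation*}
\eta_i=10^{-3}\,2^{-i-\max(W_1,\dots,W_i)},\qquad\text{so that}\qquad\sum_{j>i}\eta_j\le\eta_i.
\end{equation*}

Along with the trees we construct random characters $\chi_i\in\Lambda$, each taking finitely many values, starting with $\chi_0=1$.
At step $i$, let $F_i$ consist of all vertices present, including $n_i$, together with $g_h$ and $g_h-n_i$ for $h\le i$.
Apply Lemma~\ref{lem:onestep} to the set of values of $\chi_{i-1}$ and to $F_i,W_i,\eta_i$.
This gives the branching set $D_i$ at $n_i$ and a random character $\xi_i$.
Put $\chi_i=\chi_{i-1}$ on an event $K_i$, and $\chi_i=\chi_{i-1}\xi_i$ on $K_i^c$, where $\xi_i$ is taken to be independent of $(\chi_{i-1},K_i)$.
The $\chi_i$ converge pointwise to a random character $\chi_\infty$, and every vertex $n$ created at step $i$ satisfies
\begin{equation}\label{eq:groupdrift}
|\chi_j(n)-\chi_i(n)|\le\eta_i\qquad(i\le j\le\infty).
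\end{equation}

If $n_i$ is a root, take $K_i=\emptyset$.
Otherwise $n_i=n_h+d$ is a child of a root $n_h$, and we consider
\begin{equation*}
z=\chi_h(n_i)=\chi_{h-1}(n_i)\,\xi_h(n_h)\,\xi_h(d).
\end{equation*}
By independence and Lemma~\ref{lem:onestep}, we have $|\E z|\le2\eta_h$, and either $z^2=1$ identically or $|\E z^2|\le3\eta_h$.
In both cases $\E|\re z|\ge\E(\re z)^2\ge\frac12-2\eta_h$.
Using \eqref{eq:groupdrift}, we obtain
\begin{equation*}
\E\min\bigl(\re\chi_{i-1}(n_i),0\bigr)\le\frac{\E\re z-\E|\re z|}{2}+\eta_h\le-\frac14+3\eta_h<-\frac15.
\end{equation*}
Intersecting $\{\re\chi_{i-1}(n_i)<0\}$ with an independent event, we obtain $K_i$ with $\E[\one_{K_i}\re\chi_{i-1}(n_i)]=-\frac15$.

For a leaf $r=n_i+d$ we have $|\chi_{i-1}(r)-\chi_{i-1}(n_i)|\le\eta_i$ and $|\E\xi_i(r)|\le2\eta_i$.
Together with \eqref{eq:groupdrift}, these give $|\E\re\chi_\infty(r)+\frac15|\le4\eta_i$.
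Since $|D_i|\le2^{W_i}$, the set $R$ of all leaves satisfies
\begin{equation*}
\sum_{r\in R}\bigl|\E\re\chi_\infty(r)+\tfrac15\bigr|\le\tfrac1{100},
\end{equation*}
and Lemma~\ref{lem:correction} gives a).

For b), take $W$ and $c$ from Proposition~\ref{prop:recurrence} with $L=2$.
Each of the infinitely many trees grown for the pair $(m,W)$ has a leaf with the required property.
These leaves form an infinite set, because the vertices created at step $i$ avoid $g_1,\dots,g_i$.
\end{proof}

\begin{corollary}
Every countable group with an infinite abelian subgroup contains a set of recurrence that is not a vdC set.
\end{corollary}

\begin{proof}
Let $R$ be the set given by Theorem~\ref{thm:groups} for the subgroup, and let $\sigma$ be its witness.
Restricting an action to the subgroup shows that $R$ is a set of recurrence in the whole group.
The function $\widehat\sigma-\frac17$ is positive definite and equals $-\frac17$ on $R$, and it remains positive definite when extended by zero.
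\end{proof}

\subsection{A multiple Frankl--R\"odl theorem}

In a vector space over $\F_p$, trees can be placed so that all their leaves have the same Hamming weight, that is, the same number of nonzero coordinates.
This gives the following theorem.
For $k=1$ it is a qualitative form of the Frankl--R\"odl theorem; see \cite{FR,KOTZ,KL}, and see \cite{HHM} for related results on product spaces.

\begin{theorem}\label{thm:FR}
Let $p$ be prime, let $k\in\N$, and let $\gamma,\delta\in(0,1)$.
There exist $Q\in\N$ and $c>0$ with the following property.
Let $w$ be a multiple of $Q$ with $0<w\le(1-\gamma)n$, and let $S\subseteq\F_p^n$ be the set of vectors of Hamming weight $w$.
If $T^{(1)},\dots,T^{(k)}$ are commuting measure-preserving actions of $\F_p^n$ and $\mu(A)\ge\delta$, then
\begin{equation*}
\frac1{|S|}\sum_{r\in S}\mu\Bigl(A\cap\bigcap_{i=1}^k\bigl(T_r^{(i)}\bigr)^{-1}A\Bigr)\ge c.
\end{equation*}
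\end{theorem}

\begin{proof}
Put $L=\lceil1/\gamma\rceil$, take $W$ and $c'$ from Proposition~\ref{prop:recurrence}, and let $Q=L(p-1)p^{W-1}$.
Then $b=pw/(L(p-1))$ is a multiple of $p^W$.
We build a tree of depth $L$ rooted at $0$ in which every vertex at depth $\ell$ has weight $\ell w/L$.

An internal vertex has at least $n-w+w/L$ zero coordinates.
This is at least $b$, since $b-w/L=w/(L(p-1))\le\gamma n\le n-w$.
Identify $b$ of these coordinates with $b/p^W$ disjoint copies of $\F_p^W$.
Let $x_j$ be the vector that equals the $j$th coordinate function on each copy and vanishes elsewhere.
Every element of $\FS(x_1,\dots,x_W)$ is a nonzero linear form on each copy, so it has weight $(1-1/p)b=w/L$.
We use $\FS(x_1,\dots,x_W)$ as the branching set.

The resulting tree has at most $2^{WL}$ leaves, all in $S$.
Apply to it a uniformly random automorphism of $\F_p^n$ that permutes the coordinates and multiplies them by nonzero scalars.
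The image of each leaf is uniform on $S$.
By Proposition~\ref{prop:recurrence}, the measures of the intersections at the leaves of the image tree always sum to at least $c'$.
Taking expectations gives the theorem with $c=2^{-WL}c'$.
\end{proof}

\begin{corollary}
Let $p$ be prime.
Divide the exponents $0,1,2,\dots$ into consecutive blocks $I_1,I_2,\dots$ with $|I_j|=p^2\,j!$.
Let $R\subseteq\F_p[t]$ consist of the polynomials that, for some $j$, have exactly $(p^2-1)\,j!$ nonzero terms, all with exponents in $I_j$.
Then $R$ has a $\frac1{p+1}$-witness, and it satisfies part b) of Theorem~\ref{thm:groups} with $m=0$.
\end{corollary}

\begin{proof}
The recurrence statement follows from Theorem~\ref{thm:FR} with $\gamma=p^{-2}$, applied to $\F_p^{I_j}$ for large $j$.
For the witness, choose $i_j\in I_j$ and $a_j\in\F_p\setminus\{0\}$ uniformly and independently, and define
\begin{equation*}
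\chi\Bigl(\sum_ir_it^i\Bigr)=\prod_je(a_jr_{i_j}/p).
\end{equation*}
Every $r\in R$ satisfies
\begin{equation*}
\E\chi(r)=\frac1{p^2}-\Bigl(1-\frac1{p^2}\Bigr)\frac1{p-1}=-\frac1p.
\end{equation*}
So if $\tau$ is the law of $\chi$, then $(p\tau+\delta_1)/(p+1)$ is the required witness.
\end{proof}

\begin{remark}
If $q$ is a power of $p$, then the additive groups of $\F_q[t]$ and $\F_p[t]$ are isomorphic.
The corollary therefore gives an explicit answer to L\^e's question for every $q$.
\end{remark}

\end{document}
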